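# Continuous decomposition of quantum measurements via multilevel probes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which generalized measurements can be performed by a stream of weakly interacting probes whose coupling to the system is tuned within a given linear space of controls. The probe dimension and the number of outcomes are arbitrary. A measurement can be performed to any accuracy if and only if its operators lie in the associative algebra *generated by* the controls. The earlier qubit scheme of Florjanczyk and Brun reaches only Jordan algebras *contained in* their span. We assign each measurement a degree $r$, equal to one on that earlier class, and decompose it into reversible random walks that use $O(\delta^{-(4r-2)})$ probes of interaction time $\delta$. For two-outcome decompositions with positive step operators, this exponent is optimal in every probe dimension. We also show that qubit probes can exceed the Jordan class, and that for a fixed number of controls no fixed probe dimension reaches the whole algebra on large systems.

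---

A weakly coupled detector acquires its result a little at a time, and its past record can be used to adjust the coupling. Every generalized measurement can be assembled in this way if every weak measurement is available [1, 2]. A real apparatus, however, couples to only a few system operators. Florjanczyk and Brun asked what a stream of qubit probes can then achieve, first with a fixed interaction [3] and later with an interaction $Y\otimes\hat\varepsilon(x)$ whose system part is tuned within a linear space $\mathbb F$ [4]. In the tunable case they obtained the positive two-outcome measurements whose operators lie in a Jordan algebra contained in $\mathbb F$. They left open the description for larger probes, more outcomes and a more general reversibility condition. Here we give that description and determine the cost of the decomposition.

Later work has treated other restricted devices, including destructive probing of a qubit [5] and the monitoring of a single jump operator [6]. There are also several known ways to measure an operator to which no detector couples directly. They include applying a pulse sequence to a coherent ancilla [7], operating a detector at a point of quadratic response [8], and coupling monitored ancillas through perturbative gadgets [9]. Our probes have fewer resources than the ancillas of [7, 9]. Each meets the system once, for a short time, under a constant Hamiltonian of bounded norm. Our main tool is the Padé approximant of the exponential, which supplies both the construction and the matching lower bound.

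Consider a system of dimension $n$ with linearly independent Hermitian controls $H_0=I,H_1,\dots,H_{f-1}$, and let $\mathbb F$ be their real span. A *probe* of dimension $d$ is prepared in a state $|\sigma\rangle$. It interacts for a time $\delta\le1$ under

$$H=\sum_i B_i\otimes H_i,\qquad B_i=B_i^\dagger,\qquad \|H\|\le 1, \tag{1}$$

and is measured in an orthonormal basis $\{|a\rangle\}$. The norm bound includes the probe's own Hamiltonian $B_0$. Writing $|v\rangle K$ for $|v\rangle\otimes K$, the probe defines an isometry and step operators

$$\tilde V=e^{i\delta H}|\sigma\rangle I=\sum_a|a\rangle\tilde K_a .$$

Tildes distinguish these from the ideal steps $V=\sum_a|a\rangle K_a$ that we wish to implement.

A *protocol* is a finite decision tree in which each probe may depend on all earlier outcomes. A record $u$ has a total operator $N_u$, the ordered product of its step operators, and each complete record receives a label $j(u)$. The *error* relative to a measurement $\{M_j\}_{j=1}^m$ is the diamond distance between the maps

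$$\rho\mapsto\sum_u|j(u)\rangle\langle j(u)|\otimes N_u\rho N_u^\dagger
\quad\text{and}\quad
\rho\mapsto\sum_j|j\rangle\langle j|\otimes M_j\rho M_j^\dagger .$$

The post-measurement states therefore count, as well as the probabilities. A measurement is *realizable* if the error can be made arbitrarily small.

Let $\mathbb F_k$ be the complex span of all products of $k$ elements of $\mathbb F$, with $\mathbb F_0=\mathbb CI$. These spaces increase until they reach $\mathbb A$, the $*$-algebra generated by the controls. The *degree* of a measurement in $\mathbb A$ is the least $r\geq1$ for which $\mathbb F_r$ contains the unital $*$-algebra generated by the $M_j$.

A two-outcome measurement with positive operators has degree one exactly when all real polynomials in $M_1$ lie in $\mathbb F$. This holds exactly when $M_1$ lies in a subspace of $\mathbb F$ closed under anticommutation. The class of [4] is thus the first level of this hierarchy.

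Operator estimates below are in operator norm. Implied constants may depend on the controls and the target measurement, but not on $\delta$, the pointer position, or the small parameter $\kappa$ introduced in Lemma 2.

We use the classical remainder formula for the diagonal Padé approximant of $e^z$ [10]. With

$$Q_k(z)=\sum_{j=0}^k\frac{(2k-j)!\,k!}{(2k)!\,j!\,(k-j)!}(-z)^j,$$

it reads

$$e^zQ_k(z)-Q_k(-z)=\frac{(-1)^kz^{2k+1}}{(2k)!}\int_0^1t^k(1-t)^ke^{tz}\,dt . \tag{2}$$

For imaginary $z$ the right side has modulus at most $c_k|z|^{2k+1}$, where $c_k=(k!)^2/[(2k)!\,(2k+1)!]$. We abbreviate $\Lambda=i\delta H$.

The first lemma limits how strongly a probe can act through operators of high degree.

**Lemma 1.** *For any probe and any unit vector $|v\rangle$, the operator $W=\tilde V-|v\rangle I$ satisfies*

$$\operatorname{dist}\big(W,\ \mathbb C^d\otimes\mathbb F_k\big)\le c_k\delta^{2k+1}+\delta\|W\| .$$

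*Proof.* Denote the right side of Eq. (2) by $R(z)$. Applying $Q_k(\Lambda)$ to $W$ and rearranging gives

$$W=\big[Q_k(-\Lambda)|\sigma\rangle I-Q_k(\Lambda)|v\rangle I\big]+R(\Lambda)|\sigma\rangle I+\big(I-Q_k(\Lambda)\big)W .$$

The bracket lies in $\mathbb C^d\otimes\mathbb F_k$ because $Q_k$ has degree $k$. The second term has norm at most $c_k\delta^{2k+1}$. The coefficient of $z^j$ in $Q_k$ has modulus at most $2^{-j}/j!$, so $\|I-Q_k(\Lambda)\|\le e^{\delta/2}-1\le\delta$. ∎

Taking $k=r-1$, a step whose leading term stays away from $\mathbb F_{r-1}$ has strength $O(\delta^{2r-1})$. The next lemma attains this strength. It encodes a polynomial in the controls as a layered graph, an idea taken from noncommutative branching programs [11].

**Lemma 2.** *Let $L$ range over sums of $\ell$ products, each of $r$ uniformly bounded elements of $\mathbb F_1$. Let $\kappa,\delta>0$ be small, and put $\theta=\kappa+\delta$. There is a probe of dimension $d=r+1+(r-1)\ell$, together with orthonormal vectors $|\sigma'\rangle,|e\rangle$ and a strength*

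$$\eta=\gamma\,\kappa^{(r-1)(2r-1)}\,\delta^{2r-1},$$

*where $\gamma>0$ is constant, such that the following holds. Every isometry*

$$V=|\sigma'\rangle C+|e\rangle S,\qquad C\ge0,\qquad S=\eta L+O(\eta^2), \tag{3}$$

*satisfies*

$$\|\tilde V-V\|=O(\theta\eta),\qquad \|V^\dagger\tilde V-I\|=O(\theta\eta^2). \tag{4}$$

*Only the Hamiltonian depends on $L$.*

Any bounded subset of $\mathbb F_r$ qualifies with $\ell=\dim\mathbb F_r$. To see this, expand in a basis of products and absorb each coefficient into one factor.

*Proof.* Divide the probe space into layers $0,1,\dots,2r-1$. Layers $r,\dots,2r-2$ have dimension $\ell$, and the others have dimension one. Let $|0\rangle$ and $|\mathrm{out}\rangle$ span the first and last layers.

We define maps $T_j$ from layer $j-1$ to layer $j$, with entries in $\mathbb F_1$. For $j<r$ take $T_j=I$. Write $L=\sum_{s=1}^{\ell}G_{s,r}\cdots G_{s,1}$. Let $T_r$ be the column $(G_{s,1})_s$, let $T_{r+i-1}=\operatorname{diag}_s(G_{s,i})$ for $1<i<r$, and let $T_{2r-1}$ be the row $(G_{s,r})_s$. If $r=1$, simply take $T_1=L$. In every case $T_{2r-1}\cdots T_1=L$.

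Choose $b\geq1$ with $\|T_j\|\le b$ for all $j$ and $L$, and set

$$H=\sum_{j=1}^{2r-1}\omega_j\,(T_j+T_j^\dagger),\qquad \omega_j=\frac{\kappa^{2r-1-j}}{2b}.$$

This Hermitian operator has entries in $\mathbb F_1$, so it has the form (1). The $T_j$ have mutually orthogonal domains and mutually orthogonal ranges, so $\|H\|\le1$.

Expand $H^{2r-1}|0\rangle I$ as a sum over paths through the layers. The path that always advances contributes $\Omega|\mathrm{out}\rangle L$, where $\Omega=\prod_j\omega_j$. On any other path, the $t$-th move uses a weight $\omega_j$ with $j\le t$, and $j<t$ at least once. The weight of such a path is at most $\kappa\Omega$. There are at most $2^{2r-1}$ paths, so

$$H^{2r-1}|0\rangle I=\Omega\big(|\mathrm{out}\rangle L+O(\kappa)\big). \tag{5}$$

Put $k=r-1$. A path of length at most $k$ uses only maps that act trivially on the system. We can therefore define probe vectors, independent of $L$, by

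$$\nu|\sigma\rangle I=Q_k(\Lambda)|0\rangle I,\qquad \nu|\sigma'\rangle I=Q_k(-\Lambda)|0\rangle I . \tag{6}$$

The same constant $\nu=1+O(\delta)$ normalizes both, because $Q_k(-\Lambda)=Q_k(\Lambda)^\dagger$ and these operators commute. Equation (2) gives

$$\tilde V=|\sigma'\rangle I+i\,c_k\delta^{2k+1}\big(I+O(\delta)\big)H^{2k+1}|0\rangle I . \tag{7}$$

Set $|e\rangle=i|\mathrm{out}\rangle$, which is orthogonal to $|\sigma'\rangle$, and $\eta=c_k\Omega\delta^{2r-1}$. Equations (5) and (7) give

$$\tilde V=|\sigma'\rangle I+\eta\big(|e\rangle L+O(\theta)\big).$$

Since $C=(I-S^\dagger S)^{1/2}$ and $\eta=O(\theta)$, the first estimate in (4) follows.

For the second estimate we must exclude a Hamiltonian drift, which would accumulate over many steps. Let $\Gamma$ act as $(-1)^j$ on layer $j$. Then $\Gamma H\Gamma=-H$, so $\Gamma|\sigma\rangle=|\sigma'\rangle$ and $\Gamma e^{\Lambda}$ is Hermitian. Hence

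$$\tilde C=\langle\sigma'|\tilde V=\langle\sigma|\Gamma e^{\Lambda}|\sigma\rangle$$

is exactly Hermitian. Being close to $I$, it is positive.

The remaining component $\tilde V_\perp=\tilde V-|\sigma'\rangle\tilde C$ equals $\eta(|e\rangle L+O(\theta))$. Because $\tilde V$ is an isometry,

$$\tilde C=(I-\tilde V_\perp^\dagger\tilde V_\perp)^{1/2}=I-\tfrac12\eta^2L^\dagger L+O(\theta\eta^2).$$

The operator $C$ has the same expansion, and $S^\dagger\langle e|\tilde V=\eta^2L^\dagger L+O(\theta\eta^2)$. Therefore $V^\dagger\tilde V=C\tilde C+S^\dagger\langle e|\tilde V=I+O(\theta\eta^2)$. ∎

A walk with steps of strength $\eta$ lasts about $\eta^{-2}$ steps, so summing the first estimate in (4) would give no useful bound. The next lemma shows that the second estimate controls the total error, even under feedback.

**Lemma 3.** *Suppose two protocols share a decision tree of depth at most $T$, and their step isometries satisfy $\|V_u^\dagger\tilde V_u-I\|\le\xi$ at every node $u$. Then their diamond distance is at most $2\sqrt{2T\xi}$.*

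*Proof.* Let $\mathcal V_u$ and $\tilde{\mathcal V}_u$ be the isometries that run the two protocols from $u$ onward and store the record coherently. Put $X_u=\mathcal V_u^\dagger\tilde{\mathcal V}_u-I$. At a leaf $X_u=0$. At any other node,

$$X_u=V_u^\dagger\Big(\sum_a|a\rangle\langle a|\otimes X_{ua}\Big)\tilde V_u+\big(V_u^\dagger\tilde V_u-I\big).$$

Thus $\|X_u\|\le\max_a\|X_{ua}\|+\xi$. At the root this gives $\|\mathcal V-\tilde{\mathcal V}\|^2=\|X+X^\dagger\|\le2T\xi$. The two isometric channels differ by at most $2\|\mathcal V-\tilde{\mathcal V}\|$, and reading out the label cannot increase this distance. ∎

We now identify the walks to be implemented. Let $\{M_1,M_2\}$ be a measurement with positive definite operators, and define

$$A=M_1^2-M_2^2,\qquad M(x)=(I+xA)^{1/2},\qquad A_x=A(I+xA)^{-1}$$

for $x\in[-1,1]$. Then $\|A\|<1$, $M(1)=\sqrt2M_1$ and $M(-1)=\sqrt2M_2$.

A *positive decomposition* is a possibly infinite decision tree of ideal steps whose step operators are positive semidefinite, as they are in [4]. It must halt with probability one on every input, with total operator proportional to $M_1$ or $M_2$. Each step may have any finite number of outcomes and may depend on the entire record. We assume neither a pointer variable nor reversibility.

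**Lemma 4.** *Suppose $A$ is not a multiple of $I$. In a positive decomposition, every nonzero total operator has the form $N_u=\sqrt{q_u}\,M(x_u)$ with $x_u\in[-1,1]$. The step taken at $x$ moves the pointer to $x+h_a$ on outcome $a$, and*

$$K_a=\sqrt{p_a}\,(I+h_aA_x)^{1/2},\qquad\sum_ap_a=1,\qquad\sum_ap_ah_a=0 . \tag{8}$$

*Conversely, for any $A$, steps of this form give a positive decomposition whenever the walk with transition probabilities $p_a$ starts at $0$, stays in $[-1,1]$, and is almost surely absorbed at $\pm1$.*

*Proof.* Completeness and almost sure halting imply that $N_u^\dagger N_u$ is the sum of $N^\dagger N$ over the leaves below $u$. It is therefore a nonnegative combination of $I+A$ and $I-A$, which we write as $q_u(I+x_uA)$.

Assume inductively that $N_u=\sqrt{q_u}\,M(x)$. Put $p_a=q_{ua}/q_u$ and $h_a=x_{ua}-x$, with $h_a=0$ if $p_a=0$. Then $M(x)K_a^2M(x)=p_aM(x+h_a)^2$, so $K_a^2=p_a(I+h_aA_x)$. Positivity fixes $K_a$ and gives $N_{ua}=\sqrt{q_{ua}}\,M(x+h_a)$.

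The two sums in (8) follow from $\sum_aK_a^2=I$ and the linear independence of $I$ and $A_x$. For the converse, the product of the steps telescopes because $K_a=\sqrt{p_a}\,M(x+h_a)M(x)^{-1}$. ∎

Every closed loop of the pointer thus acts as a multiple of the identity. The reversibility condition of [4], extended to steps with many outcomes, holds automatically.

The weights $q_u$ define a probability law under which the pointer is a martingale. For any input state, the physical probability of $u$ lies between $(1-\|A\|)q_u$ and $2q_u$. We call $\sup|h_a|$, taken over all steps, the *mesh* of the decomposition, and $v=\sum_ap_ah_a^2$ the *variance* of a step. A probe implements a step *with accuracy $\theta$* if $\|\tilde V-V\|\le\theta\sqrt v$.

Together, the four lemmas determine the realizable measurements and their cost.

**Theorem (Main result).**

1. *A measurement $\{M_j\}_{j=1}^m$ is realizable if and only if every $M_j$ lies in $\mathbb A$.*

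2. *Let the measurement have degree $r$. For every $\epsilon>0$ and all sufficiently small $\delta$, it can be performed with error at most $\epsilon$ by at most $C_\epsilon\,\delta^{-(4r-2)}$ probes of dimension $r+1+(r-1)\dim\mathbb F_r$. The protocol follows a bounded number of reversible one-dimensional walks. Feedback acts only on the Hamiltonian, and no additional unitary is applied to the system.*

3. *Let $\{M_1,M_2\}$ have degree $r$, with positive definite operators that are not multiples of $I$. There are constants $c,\theta_0>0$, independent of the probe dimension, with the following property. If a positive decomposition has mesh at most $\theta_0$, and probes with $\delta\le\theta_0$ implement all its steps with accuracy $\theta_0$, then its mean number of steps is at least $c\,\delta^{-(4r-2)}$ on every input.*

*Proof.* We begin with necessity in part 1. The entries of $e^{i\delta H}$ lie in $\mathbb A$, so every total operator of every protocol does too. The Choi operator of each outcome is then supported on the subspace of vectorized elements of $\mathbb A$. This condition survives limits, and it forces $M_j\in\mathbb A$. Sufficiency follows from part 2.

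For part 2, let $\mathbb B\subseteq\mathbb F_r$ be the unital $*$-algebra generated by the $M_j$. We may assume that each $M_j$ is invertible. Otherwise, add a small multiple of $I$ to each operator and multiply on the right by the inverse square root of the new $\sum_jM_j^\dagger M_j$. This stays within $\mathbb B$ and changes the measurement by at most $\epsilon/2$.

We reduce to two outcomes by the usual sequential construction [1, 12]. Put $R_j=(\sum_{i\ge j}M_i^\dagger M_i)^{1/2}$. At stage $j<m$, measure $\{M_jR_j^{-1},\,R_{j+1}R_j^{-1}\}$ and halt with label $j$ on the first outcome. If stage $m$ is reached, apply the unitary $M_mR_m^{-1}$.

Polar decomposition within $\mathbb B$ splits each stage into a positive definite two-outcome measurement and a conditional unitary. Each unitary is a product of factors $e^{i\varphi P}$, where $P\in\mathbb B$ is a projector and $0<\varphi<2\pi$.

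Both kinds of operation can be carried out by walks. Take $\eta$ from Lemma 2, and choose $h=\eta+O(\eta^2)$ with $1/h$ an even integer. Use a detector basis containing $|\pm\rangle=(|\sigma'\rangle\pm|e\rangle)/\sqrt2$. An ideal step $\{K_+,K_-\}$ then has $C=(K_++K_-)/\sqrt2$ and $S=(K_+-K_-)/\sqrt2$.

For a positive measurement, take

$$K_\pm=\tfrac1{\sqrt2}(I\pm hA_x)^{1/2}, \tag{9}$$

move the pointer by $\pm h$, and stop at $x=\pm1$. This is a parametrization of the walk of [1], and it is exact by Lemma 4. It satisfies (3) with $L=A_x/2\in\mathbb B$, and its mean duration is at most $2h^{-2}$.

For a factor $e^{i\varphi P}$, take $K_\pm=e^{\pm ihP}/\sqrt2$. Start the pointer at $0$ and stop when it leaves $(\varphi-2\pi,\varphi)$. Either exit produces $e^{i\varphi P}$ up to $O(h)$, after $O(h^{-2})$ steps on average. Here $C=\cos(hP)$ and $S=i\sin(hP)$, so (3) holds with $L=iP$.

Cut off the whole process after $T=\lceil t\eta^{-2}\rceil$ steps. By Markov's inequality this adds an error $O(1/t)$. Now replace each step by the probe of Lemma 2, halting with an arbitrary label on any detector outcome other than $\pm$. By Lemma 3, the total error is

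$$O\big(h+1/t+\sqrt{t\theta}\,\big).$$

Fix $t$ large and then $\kappa$ small. The error is below $\epsilon/2$ for all small $\delta$, and $T=O(\delta^{-(4r-2)})$.

For part 3, note that $A_x=\sum_{j\ge0}(-x)^jA^{j+1}$. If $A_x$ lay in $\mathbb F_{r-1}$ for all $x\in(-1,1)$, so would every power of $A$. This contradicts the minimality of $r$ or, when $r=1$, the assumption that $A$ is not scalar. There are therefore an interval $J\subset(-1,1)$ and a linear functional $\phi$, vanishing on $\mathbb F_{r-1}$, with $|\phi(A_x)|\ge1$ on $J$.

Consider a step of variance $v>0$ taken at $x\in J$. Define

$$|w_0\rangle=\sum_a\sqrt{p_a}\,|a\rangle,\qquad |w_1\rangle=v^{-1/2}\sum_a\sqrt{p_a}\,h_a|a\rangle ,$$

both of which are unit vectors. Expanding the square root in (8) leaves a remainder of order $(\sum_ap_ah_a^4)^{1/2}\le\theta_0\sqrt v$. Together with the accuracy assumption, this gives

$$W=\tilde V-|w_0\rangle I=\tfrac12\sqrt v\,|w_1\rangle A_x+O(\theta_0\sqrt v).$$

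The functional $Y\mapsto\phi(\langle w_1|Y)$ vanishes on $\mathbb C^d\otimes\mathbb F_{r-1}$, and its norm does not depend on $d$. Applying it to $W$ and using Lemma 1 yields

$$\tfrac12\sqrt v\le O(\theta_0)\sqrt v+O(\delta^{2r-1}).$$

For small $\theta_0$, every step taken in $J$ therefore has $v=O(\delta^{4r-2})$.

Choose a smooth function $g$ with $0\le g''\le1$, where $g''$ is supported in the middle half of $J$ and is not identically zero. Take $\theta_0\le|J|/4$. Under the law $q$, a step taken outside $J$ leaves the mean of $g(x)$ unchanged. A step taken inside $J$ raises it by at most $v/2$. The martingale ends at $\pm1$ with equal weights, so its duration $\tau$ satisfies

$$0<\tfrac12\big(g(1)+g(-1)\big)-g(0)\le O(\delta^{4r-2})\,\mathbb E_q[\tau].$$

The physical mean duration is at least $(1-\|A\|)\,\mathbb E_q[\tau]$. ∎

The walk (9) has mesh $h$, and by (4) it is implemented with accuracy $O(\kappa+\delta)$. It therefore meets the hypotheses of part 3, and the exponent $4r-2$ is exact. For $r=1$ the probe is a qubit with $H\propto X\otimes L$, and $\hat\varepsilon=-A_x/2$ solves the reversibility equation $\partial_x\hat\varepsilon=2\hat\varepsilon^2$. Up to a change of probe basis, this is the scheme of [4].

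As an example, take a register of qubits with all single-qubit operators as controls. A measurement of degree one acts on only one qubit, since squaring a sum of traceless terms on different qubits produces terms of weight two. Yet $\mathbb A$ is the full matrix algebra, so every measurement of the register is realizable. If $A$ is proportional to a Pauli string of weight $r$, the degree is $r$ and $A_x$ is a sum of two products. Probes of dimension $3r-1$ then perform the walk in $\Theta(\delta^{-(4r-2)})$ steps.

The number of distinct singular values is limited to two in [3], and to the rank of a Jordan subalgebra of $\mathbb F$ in [4]. Multilevel probes remove this limit with a single nontrivial control.

**Corollary (Unrestricted spectrum).** *Let $n\ge2$, and suppose $\mathbb F$ contains a nondegenerate operator $H_1$. Probes of dimension $2n-2$ realize every measurement that is diagonal in its eigenbasis. If unitaries are allowed before and after the process, they realize every two-outcome measurement.*

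*Proof.* Every $L$ needed for a diagonal measurement is a polynomial of degree at most $n-1$ in $H_1$. It is therefore a scalar times a product of $n-1$ factors $\alpha H_1+\beta I$ with $|\alpha|^2+|\beta|^2=1$. Such a product cannot vanish on all $n$ eigenvalues, so by compactness its norm is bounded below. The scalar is thus bounded when $L$ is, and the proof of part 2 applies with $r=n-1$ and $\ell=1$. For the last claim, use polar decomposition and diagonalize $M_1^\dagger M_1$. ∎

By comparison, if $\mathbb F=\operatorname{span}\{I,H_1\}$ and $n\ge3$, the only measurements of degree one are multiples of the identity.

We next ask how much of this gain requires larger probes. Part of it is already available to qubits, once the coupling is not restricted to the form $Y\otimes\hat\varepsilon$. The mechanism is related to quadratic detection [8].

**Proposition 1.** *Let $M_1,M_2$ be positive definite. Suppose $A_x/2=\pm(G_x^2+b_xI)$, where $G_x\in\mathbb F$ and $b_x\in\mathbb R$ are bounded on $[-1,1]$. Then, for any fixed error, $O(\delta^{-6})$ qubit probes perform the measurement by following the walk (9).*

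*Proof.* The overall sign is changed by exchanging the detector outcomes, so take $L=G^2+bI$. With a constant $\beta$ small enough to satisfy (1), set

$$H=\beta\big(\kappa X\otimes I+|1\rangle\langle1|\otimes G\big).$$

Send the probes in pairs with Hamiltonians $H$ and $-H$, updating $G$ and $b$ only between pairs. Both ideal steps in a pair have $S=\eta L+O(\eta^2)$ for the same $L$, because $A_x$ is smooth. The walk ends after a complete pair, because $1/h$ is even.

We have $H|0\rangle I=\beta\kappa|1\rangle I$ and $H^3|0\rangle I=\beta^3\kappa(|1\rangle G^2+O(\kappa))$. Equations (6) and (7) therefore apply with $k=1$, and give

$$\tilde V_\pm=|\sigma'_\pm\rangle I+\eta\big(|e_\pm\rangle G^2+O(\theta)\big),\qquad\eta=\beta^3\kappa\delta^3/12 .$$

Here $|e_\pm\rangle=\pm i|1\rangle+O(\delta)$ is a unit vector orthogonal to $|\sigma'_\pm\rangle$. The two operators

$$\langle\sigma'_\pm|\tilde V_\pm=\nu^{-2}\langle0|Q_1(\pm\Lambda)^2e^{\pm\Lambda}|0\rangle=I+O(\theta\eta)$$

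are adjoints of each other. Their anti-Hermitian parts are thus $\pm iD$, with $D=O(\theta\eta)$.

Before forming the detector basis, rotate the pair $(|\sigma'_\pm\rangle,|e_\pm\rangle)$ through the angle $b\eta$ so that the second component of $\tilde V_\pm$ becomes $\eta L+O(\theta\eta)$. The first component remains $I+O(\theta\eta)$ and has anti-Hermitian part $\pm iD+O(\theta\eta^2)$. The isometry condition fixes its Hermitian part to be $I-\frac12\eta^2L^2+O(\theta\eta^2)$. Consequently $V^\dagger\tilde V_\pm=I\pm iD+O(\theta\eta^2)$.

Both $V$ and $\tilde V_+$ equal $|\sigma_+'\rangle I+O(\eta)$. The overlap for a complete pair is therefore

$$V^\dagger\big(I\otimes(I-iD)\big)\tilde V_++O(\theta\eta^2)=I+O(\theta\eta^2).$$

Apply Lemma 3 to the pairs and conclude as in part 2. ∎

For instance, taking $G_x\propto Z_1+Z_2$ gives a reversible two-qubit parity measurement from qubit probes and single-qubit couplings. This measurement has degree two, so it lies outside the Jordan class.

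Small probes cannot reach the whole algebra, however. The following bound holds for all protocols, including those with jumps or unitary corrections. Its proof follows the accumulated effect along a record, an idea also used in the study of asymptotic local measurements [13].

**Proposition 2.** *Let $d\ge2$ and $d^2f+4<n$. Consider the two-outcome measurements with invertible operators that are realizable by probes of dimension at most $d$. The spectra of their operators $A=M_1^\dagger M_1-M_2^\dagger M_2$ form a set of measure zero in $\mathbb R^n$.*

*Proof.* For a nonscalar Hermitian operator $E$, let $s(E)$ be the ordered spectrum of its traceless part, normalized to unit length. Let $\mathcal S$ be the set of all $s(\tilde K_a^\dagger\tilde K_a)$ obtainable from one probe of dimension $d$. Smaller probes are included by padding.

By a change of probe basis we may take $|\sigma\rangle=|0\rangle$ and, up to a phase, $|a\rangle=\cos\alpha|0\rangle+\sin\alpha|1\rangle$. The effect is then an analytic function of $(\delta H,\alpha)$, which ranges over a compact semialgebraic subset of $\mathbb R^{d^2f+1}$. Hence $\mathcal S$ is globally subanalytic. The dimension of such a set does not increase under closure or under globally subanalytic maps, and in $\mathbb R^n$ dimension less than $n$ implies measure zero [14]. In particular, $\dim\overline{\mathcal S}\le d^2f+1$.

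Suppose $A$ is nonscalar, and run a protocol of error $\epsilon$ on the maximally mixed state. The matrices $\rho_u=N_u^\dagger N_u/\operatorname{tr}(N_u^\dagger N_u)$ form a martingale starting at $I/n$. Let $\mathcal I$ be the segment of matrices $\rho(x)=(I+xA)/\operatorname{tr}(I+xA)$ with $|x|\le1$.

Comparing Choi states shows that the normalized vectorizations of the final $N_u$ and of $M_{j(u)}$ have mean infidelity at most $\epsilon$. Taking reduced states, the final $\rho_u$ has mean squared Hilbert–Schmidt distance $O(\epsilon)$ from the corresponding endpoint of $\mathcal I$. The distance to $\mathcal I$ is a submartingale. By Doob's inequality, the probability that it ever exceeds $\epsilon^{1/4}$ is $O(\epsilon^{1/4})$. Stop the martingale if this happens.

Let $\Delta$ denote an increment of the stopped martingale, and $\Delta^\perp$ its component perpendicular to $\mathcal I$. Martingale increments are orthogonal, and both endpoints differ from $I/n$. For small $\epsilon$ we thus have

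$$\mathbb E\sum\|\Delta^\perp\|_2^2=O(\epsilon),\qquad \mathbb E\sum\|\Delta\|_2^2\ge c>0 .$$

Some nonzero increment therefore starts within $\epsilon^{1/4}$ of $\mathcal I$ and satisfies $\|\Delta^\perp\|_2=O(\sqrt\epsilon)\|\Delta\|_2$. Let $u$ be its starting record and $E$ the effect of that step. The polar decomposition $N_u\propto U\rho_u^{1/2}$ gives

$$\rho_u^{-1/2}\Delta\,\rho_u^{-1/2}=\lambda\,U^\dagger EU-I,\qquad\lambda>0 .$$

Divide by $\|\Delta\|_2$ and pass to a subsequence as $\epsilon\to0$. With $\bar a=\operatorname{tr}A/n$, the left side converges to a nonzero multiple of

$$(I+xA)^{-1}(A-\bar aI)=(1+\bar ax)A_x-\bar aI$$

for some $x\in[-1,1]$. This operator is nonscalar, so $s(A_x)$ or $s(-A_x)$ lies in $\overline{\mathcal S}$.

Since $A=A_x(I-xA_x)^{-1}$, the spectrum of $A$ is a semialgebraic function of a point of $\overline{\mathcal S}$, a shift, a scale and $x$. It lies in a set of dimension at most $d^2f+4<n$. ∎

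We have shown that a stream of weak probes with Hamiltonian feedback can perform every measurement in the algebra generated by its controls, and no others. Jordan algebras keep a role in this general setting, as a criterion for speed. Among positive decompositions, they single out the measurements that finish in $O(\delta^{-2})$ steps. Each further degree costs a factor $\delta^{-4}$.

Several questions remain. For one nondegenerate control, the probe dimension needed for all diagonal measurements lies between $\sqrt{(n-4)/2}$ and $2n-2$, and we have not closed this gap. The lower bound on duration concerns positive decompositions of small mesh, so protocols with jumps or intermediate unitary kicks may be faster. The constant $C_\epsilon$ in our construction grows rapidly with $r$ and has not been optimized. Finally, like [4], we have neglected noise and uncontrolled system dynamics, which will matter more as the walks become longer.
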